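\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[thm]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\T{\mathbb T}\def\EE{\mathbb E}\def\P{\mathbb P}
\def\E{\mathscr E}\def\D{\mathscr D}\def\FC{\mathscr FC}
\def\K{\mathscr K}\def\U{\mathscr U}\def\G{\mathscr G}
\def\dd{\,\mathrm d}\def\Vol{\mathrm{Vol}}\def\Ric{\mathrm{Ric}}
\def\cp{\mathrm{cap}}\def\ee{\varepsilon}

\title{\bf Stochastic Heat Equations on Complete Manifolds: Continuous Solutions and a Sharp Volume Test}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
R\"ockner, Wu, Zhu and Zhu obtained martingale solutions of the manifold-valued stochastic heat equation as diffusions on an $L^1$-completion of path space. We construct these solutions on every complete manifold, with no assumption on curvature or stochastic completeness, as random fields that are locally H\"older continuous of every order below $1/4$ in time and $1/2$ in space. For pinned strings this holds up to the ends. It holds up to a free end if
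$\int^\infty r\dd r/\log\log\Vol B(o,r)=\infty$.
In every dimension $d\ge4$ this test is optimal, even among stochastically complete manifolds.
\end{abstract}

\section{Introduction}

The random motion of a string in a Riemannian manifold $M$ was studied by Funaki \cite{Fun92} for smooth noise and by Hairer \cite{Hai16} for space-time white noise. It is the Langevin dynamics of the energy $\int|\partial_su|^2\dd s$. Up to constants and renormalisation it reads
\begin{equation}\label{she}
\partial_tu=\nabla_{\partial_su}\partial_su+\sigma_i(u)\xi_i,
\end{equation}
and it should be symmetric with respect to Wiener measure or Brownian bridge measure. Bruned, Gabriel, Hairer and Zambotti \cite{BGHZ22} constructed continuous solutions on loops, locally in time.

Dirichlet forms give processes that are global in time. The O-U Dirichlet form, built from the Malliavin gradient, has a diffusion with values in continuous paths \cite{DR92,CW14}. Equation \eqref{she} corresponds instead to the $L^2$-Dirichlet form of R\"ockner, Wu, Zhu and Zhu \cite{RWZZ18}. Their main result is that, if $M$ is complete and stochastically complete, this form is quasi-regular on the $L^1$-completion of path space. Full proofs for compact $M$ are in \cite{RWZZ20}, and Chen, Wu, Zhu and Zhu \cite{CWZZ21} treated infinite strings in complete, stochastically complete manifolds. These works use $L^1$- or $L^2$-completions as state spaces, because point evaluations have infinite energy. The stationary string is then continuous at each fixed time, but it might tear or become unbounded at exceptional times.

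In this paper we ask whether the $L^2$-Dirichlet form is quasi-regular on the space of continuous paths itself. We assume only that $M$ is complete. For bridges and based loops the answer is always yes, and the solution has the modulus of continuity familiar from the linear equation. For Wiener measure the same is true away from the free end of the string. It is true up to the free end if
\begin{equation}\label{V}
\int_1^\infty\frac{r\dd r}{\ell(r)}=\infty,\qquad
\ell(r):=\log\log\big(e^e+\Vol B(o,r)\big).
\end{equation}
This is Grigor'yan's test for stochastic completeness \cite[Theorem 9.1]{Gri99} with one more logarithm, so it also covers many stochastically incomplete manifolds. One might hope to drop \eqref{V} under the hypotheses of \cite{RWZZ18}. We show that this is impossible. For $d\ge4$, every volume bound that violates \eqref{V} is satisfied by a complete, stochastically complete $d$-manifold on which the string becomes unbounded in finite time with positive probability.

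Section 2 contains the construction and the regularity of the process. Section 3 treats the free end, and Section 4 contains the counterexample. As in the earlier Dirichlet form constructions, the process starts from quasi-every path. Its identification with the solution of \cite{Hai16,BGHZ22}, conjectured in \cite{RWZZ20}, is not addressed here.

\section{A Diffusion Process on Continuous Paths}

Let $M$ be a connected complete Riemannian manifold of dimension $d$, without boundary, with distance $\rho$. Fix $o\in M$ and put $\rho_o=\rho(o,\cdot)$. Let $p_t$ denote the minimal heat kernel of $\frac12\Delta$ and its semigroup, and let $\P_x$ be the law of Brownian motion, with lifetime $\zeta$. Let $\P^{x,y}$ be the bridge measure on $C([0,1];M)$, with total mass $p_1(x,y)$. Its restriction to the paths that stay in an open set depends only on the metric in that set. We consider probability measures $\mu=\int\P^{x,y}\,m(\mathrm dx,\mathrm dy)$ of two kinds.
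\begin{itemize}
\item[(C)] \emph{Confined ends:} $m$ is a finite measure with compact support in $M\times M$.
\item[(F)] \emph{Free end:} $m=c\,\delta_o\otimes\mathrm dy$, that is, $\mu=\P_o(\,\cdot\,|\,\zeta>1)$.
\end{itemize}
The spaces
$$W_m=\{\gamma\in C([0,1];M):(\gamma_0,\gamma_1)\in\mathrm{supp}\,m\},\qquad
W_o=\{\gamma\in C([0,1];M):\gamma_0=o\}$$
carry the uniform topology. The space $W_o^\circ=\{\gamma\in C([0,1);M):\gamma_0=o\}$ carries the locally uniform topology. In case (F) we regard $\mu$ also as a measure on $W^\circ_o$.

Let $\FC$ consist of the functions
$$F(\gamma)=f\Big(\int_0^1g_1(s,\gamma_s)\dd s,\dots,\int_0^1g_k(s,\gamma_s)\dd s\Big),
\qquad f\in C_b^1(\R^k),\ g_i\in C_c^\infty([0,1]\times M).$$
Their $L^2$-gradient is $DF(\gamma)(s)=\sum_i\partial_if\,\nabla g_i(s,\gamma_s)\in T_{\gamma_s}M$. Set
$$|DF|^2=\int_0^1|DF(s)|^2\dd s,\qquad \E(F)=\frac12\int|DF|^2\dd\mu,\qquad \E_1(F)=\E(F)+\mu(F^2).$$
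We use the terminology of \cite{MR92}.

\begin{thm}\label{T1}
The form $(\E,\FC)$ is closable in $L^2(\mu)$, and its closure $(\E,\D(\E))$ is a strongly local Dirichlet form. It is quasi-regular
\begin{enumerate}
\item[$(a)$] on $W_m$ in case {\rm(C)};
\item[$(b)$] on $W_o^\circ$ in case {\rm(F)};
\item[$(c)$] on $W_o$ in case {\rm(F)}, if \eqref{V} holds.
\end{enumerate}
\end{thm}

Write $\mathbb I=[0,1]$ in $(a)$ and $(c)$, and $\mathbb I=[0,1)$ in $(b)$. Let $\omega(\delta)=\sqrt{\delta\log(e+1/\delta)}$.

\begin{thm}\label{T2}
On each state space of Theorem \ref{T1} there is a conservative diffusion $(X_t,\mathbf P^z)$ properly associated with $(\E,\D(\E))$. For quasi-every $z$ the following hold $\mathbf P^z$-a.s.
\begin{enumerate}
\item[$(i)$] The field $(t,s)\mapsto X_t(s)$ is continuous on $[0,\infty)\times\mathbb I$. On each compact subset of $(0,\infty)\times\mathbb I$ there is a finite random constant $C$ with
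$$\rho\big(X_t(s),X_{t'}(s')\big)\le C\,\omega\big(|t-t'|^{1/2}+|s-s'|\big).$$
\item[$(ii)$] For every $T$, $\ \sup_{t\le T}\sup_{s<1}\rho_o(X_t(s))^2/\log\frac e{1-s}<\infty$.
\end{enumerate}
For quasi-continuous $u\in\D(\E)$ one has $u(X_t)-u(X_0)=M^u_t+N^u_t$, where $M^u$ is a martingale with bracket $\int_0^t|Du|^2(X_r)\dd r$ and $N^u$ has zero energy.
\end{thm}

\begin{Remark}
$(a)$ In \cite{RWZZ18} the $g_i$ are only Lipschitz. By Lemma \ref{Lclos} and truncation, the closure is the same. On the compact sets \eqref{K} below, our topology agrees with the $L^1$-topology. Hence, for stochastically complete $M$, Theorem \ref{T2} describes the process of \cite{RWZZ18}.

$(b)$ Case (C) includes bridges and based loops on every complete manifold. It also includes free paths and the Brownian loop measure on compact manifolds.

$(c)$ By volume comparison, \eqref{V} holds if $\Ric\ge-\exp\big(C(1+\rho_o^2)\log(2+\rho_o)\big)$.
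\end{Remark}

We begin with closability. Localised integration by parts was used for this purpose in \cite{CWZZ21}. The version below does not need stochastic completeness.

\begin{lem}\label{Lclos}
The form $(\E,\FC)$ is closable. Let $g(s,x)$ be bounded, Borel and locally Lipschitz in $x$, with $\iint|\nabla g|^2(s,\gamma_s)\dd s\dd\mu<\infty$. Then $\int_0^1g(s,\gamma_s)\dd s$ belongs to $\D(\E)$ and has gradient $\nabla g(s,\gamma_s)$.
\end{lem}

\begin{proof}
Let $F_n\to0$ and $DF_n\to\Xi$ in $L^2(\mu)$. Along a subsequence the same holds in $L^2(\P^{x,y})$ for $m$-a.e.\ $(x,y)$. So it suffices to show $\Xi=0$ for one measure $\P^{x,y}$.

Take $\chi\in C_c^\infty(M;[0,1])$ equal to $1$ on a large ball containing $x,y$. Embed a neighbourhood of its support isometrically in a closed $d$-manifold. On that manifold let $U$ be the stochastic horizontal lift, let $h\in C^1_c((0,1);\R^d)$, and let $D_h$ be the derivative in direction $Uh$. The formula of \cite{Dri94,Hsu97} states that
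$$\int D_hF\dd\P^{x,y}=\int F\beta_h\dd\P^{x,y}$$
for smooth functions $F$ of finitely many $\gamma_s$. Here $\beta_h$ is the It\^o integral of $h'+\frac12\Ric_Uh$ against the anti-development. It lies in $L^2(\P^{x,y})$, because $\P^{x,y}$ has bounded density with respect to $\P_x$ up to any time less than $1$.

By Riemann sums and mollification the formula applies to $F\Psi_k^2$, where $F\in\FC$ and $\Psi_k=\min_{0<i<k}\chi(\gamma_{i/k})$. We have $|D_h\Psi_k|\le C$ and $\Psi_k\to\Psi:=\min_s\chi(\gamma_s)$. Therefore
$$\Big|\int\Psi^2D_hF\dd\P^{x,y}\Big|\le\int|F|\,\Psi\,(|\beta_h|+2C)\dd\P^{x,y}.$$
This involves only paths in $\mathrm{supp}\,\chi$, so it holds on $M$. Applying it to $F_nG$ gives $\int\Psi^2G\langle\Xi,Uh\rangle\dd\P^{x,y}=0$ for all $G\in\FC$. Since $\FC$ is dense in $L^2$ and the functions $h$ are dense in $L^2([0,1];\R^d)$, we get $\Xi=0$ on $\{\Psi>0\}$. Now let the ball exhaust $M$.

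For the second claim, note that $(s,\gamma_s)$ has a continuous positive density on $(0,1)\times M$ under $\mathrm ds\otimes\mu$. Multiply $g$ by $1_{[1/R,1-1/R]}(s)\,\big((2-\rho_o/R)_+\wedge1\big)$, mollify, and let $R\to\infty$. This approximates $g$ and $\nabla g$ in the corresponding $L^2$-norm.
\end{proof}

The chain rule shows that the closure is a Dirichlet form with $\E(1)=0$. As usual, $Du=0$ a.e.\ on each level set of $u$, so the form is strongly local. Also $D(u\wedge v)$ equals $Du$ on $\{u\le v\}$ and $Dv$ elsewhere. For a measurable set $A$ define
$$\cp(A)=\inf\{\E_1(u):u\in\D(\E),\ u\ge1\ \mu\text{-a.e.\ on }A\}.$$
Weak compactness in $\D(\E)$ gives $\cp(\liminf A_k)\le\liminf\cp(A_k)$. Together with $\E_1(u\vee v)\le\E_1(u)+\E_1(v)$, this shows that $\cp$ is countably subadditive.

We prove a quasi-sure modulus of continuity in the spirit of Fukushima \cite{Fuk84}, with averages in place of point values. For $f:M\to\R$ and an interval $I$, put $f_I=|I|^{-1}\int_If(\gamma_s)\dd s$. Let $\mathcal D_n$ be the set of closed dyadic intervals of length $2^{-n}$ in $[0,1]$. If $I$ and $I^+:=I+2^{-n}$ belong to $\mathcal D_n$, put
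$$\eta_I(f)=2^{n/2}|f_{I^+}-f_I|.$$
For continuous $f$ and $s\in J\in\mathcal D_j$, successive halving gives
\begin{equation}\label{chain}
|f(\gamma_s)-f_J|\le\frac12\sum_{n>j}2^{-n/2}\max\{\eta_I(f):I\in\mathcal D_n,\ I\cup I^+\subset J\}.
\end{equation}

\begin{lem}\label{Ltail}
Let $f$ be $1$-Lipschitz and $I,I^+\in\mathcal D_n$.
\begin{enumerate}
\item[$(i)$] In case {\rm(C)}, and in case {\rm(F)} if $f\in C_c^\infty(M)$, we have $\int e^{\eta_I(f)^2/(8d)}\dd\mu\le C_f2^n$.
\item[$(ii)$] In case {\rm(F)}, for Borel $A\subset M$ and $\max I^+\le u\le1$,
$$\int e^{\eta_I(f)^2/(8d)}1_A(\gamma_u)\dd\mu\le C2^n(1+\Vol A).$$
\end{enumerate}
\end{lem}

\begin{proof}
For bounded $1$-Lipschitz $f$, the Davies--Gaffney estimate \cite{Dav92} says that $\|e^{-\lambda f}p_\delta e^{\lambda f}\|_{L^2\to L^2}\le e^{\lambda^2\delta/2}$. Average over a centred Gaussian $\lambda$ of variance $1/(2\delta)$. For $a,b\ge0$ this gives
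\begin{equation}\label{DG}
\iint a(x)p_\delta(x,y)b(y)\,e^{(f(y)-f(x))^2/(4\delta)}\dd x\dd y\le\sqrt2\,\|a\|_2\|b\|_2.
\end{equation}
By Fatou's lemma $f$ need not be bounded. We also use the local bound
$\|p_s(x,\cdot)\|_2=p_{2s}(x,x)^{1/2}\le Cs^{-d/4}$ for $s\le1$ and $x$ in a compact set, which holds on every manifold \cite[Chapter 15]{Gri09}.

Let $\delta=2^{-n}$ and $Y_s=(f(\gamma_{s+\delta})-f(\gamma_s))^2/\delta$. Then $\eta_I(f)^2$ is at most the average of $Y_s$ over $s\in I$. In case (C), \eqref{DG} gives $\mu(e^{Y_s/4})\le C(s(1-s-\delta))^{-d/4}$. By Jensen's inequality,
$$\mu(e^{Y_s/(8d)})\le C(s(1-s-\delta))^{-1/8}.$$
Averaging over $s\in I$ and using Jensen's inequality again proves $(i)$ in case (C). For $(ii)$ argue in the same way with $a=p_s(o,\cdot)$ and $b=p_{u-s-\delta}1_A$, for which $\|b\|_2\le(\Vol A)^{1/2}$.

Finally let $f\in C_c^\infty(M)$. Under $\P_o$, and before explosion, $f(\gamma_{s+\delta})-f(\gamma_s)$ differs by at most $C_f\delta$ from a martingale increment with bracket at most $\delta$. Hence $\mu(e^{Y_s/8})\le C_f$ in case (F).
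\end{proof}

\begin{lem}\label{Lcap}
Let $f$ be $1$-Lipschitz, $I,I^+\in\mathcal D_n$, $G\in\D(\E)$, $L\ge0$ and $K,N\ge1$. Suppose that
$$\big\||DG|^2\big\|_{L^2(\mu)}\le K4^n,\qquad\int_{\{G>0\}}e^{\eta_I(f)^2/(8d)}\dd\mu\le K2^ne^L.$$
Then $\cp\big\{\eta_I(f)>10\sqrt{d(L+N+n)},\ G\ge1\big\}\le CK^2e^{-N}4^{-n}$.
\end{lem}

\begin{proof}
Put $z=\sqrt{80d(L+N+n)}$ and $Y=(\eta_I(f)-z)\wedge G$. Then $Y\ge1$ on the set in question, and $\mu(Y>0)\le Ke^{-8(N+n)}$ by Markov's inequality. If $f$ is bounded, then $Y\in\D(\E)$ and $|DY|^2\le2\cdot4^n+|DG|^2$. By Cauchy--Schwarz,
$$\E_1(Y_+\wedge1)\le\int_{\{Y>0\}}(1+|DY|^2)\dd\mu\le CK4^n\mu(Y>0)^{1/2},$$
which proves the claim. For unbounded $f$, apply this inequality to the truncations of $f$. On each path they eventually agree with $f$, so we may pass to the lower limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
In case (F) we use Theorem \ref{T3}, whose proof relies only on the lemmas above. By Whitney's embedding theorem there are $1$-Lipschitz functions $f_1,f_2,\ldots\in C_c^\infty(M)$ such that, for each $R$ and suitable $C_R,i_R$,
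\begin{equation}\label{emb}
\rho(x,y)\le C_R\max_{i\le i_R}|f_i(x)-f_i(y)|,\qquad x,y\in B(o,R).
\end{equation}
Let $f$ be one of the $f_i$, or $f=\rho_o$ in case (C). Apply Lemma \ref{Ltail}$(i)$ and Lemma \ref{Lcap} with $G=1$, $L=0$, and sum over $n$ and $I$. By \eqref{chain}, outside a set of capacity at most $C_fe^{-N}$,
$$|f(\gamma_s)-f(\gamma_{s'})|\le C\sqrt N\,\omega(|s-s'|)\qquad\text{for all }s,s'.$$
In case (C) the choice $f=\rho_o$ bounds $\sup_s\rho_o(\gamma_s)$, since $\gamma_0$ lies in a compact set. In case (F), Theorem \ref{T3} bounds $\rho_o(\gamma_s)$. Thus for every $\ee>0$ there are constants $A$ and $c_i$ such that the complement of
\begin{equation}\label{K}
\K=\big\{\gamma:\ \rho_o(\gamma_s)\le R(s),\ |f_i(\gamma_s)-f_i(\gamma_{s'})|\le c_i\,\omega(|s-s'|)\ \text{for all }i\text{ and }s,s'\in\mathbb I\big\}
\end{equation}
has capacity less than $\ee$. Here $R(s)=A$ in $(a)$ and $(c)$, and $R(s)^2=A\log\frac e{1-s}$ in $(b)$. By \eqref{emb} and the Arzel\`a--Ascoli theorem, $\K$ is compact in the state space.

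Taking finite unions, we obtain increasing compact sets $\K_n$ and functions $0\le u_n\le1$ with $u_n=1$ a.e.\ off $\K_n$ and $\E_1(u_n)\to0$. For $F\in\FC$ both $F$ and $|DF|$ are bounded, so $F(1-u_n)\to F$ in $\D(\E)$. Hence $(\K_n)$ is a nest. The core $\FC$ consists of continuous functions, and countably many of them separate points. These are the conditions of \cite[Definition IV.3.1]{MR92}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
A quasi-regular local form is properly associated with a diffusion \cite[Theorems IV.3.5 and V.1.11]{MR92}. It is conservative because $\E(1)=0$. The last assertion of the theorem is Fukushima's decomposition \cite[Chapter VI]{MR92}. For quasi-every $z$ the exit times from a nest tend to infinity $\mathbf P^z$-a.s.\ \cite[Section IV.5]{MR92}. So on each bounded time interval $X$ stays in some $\K_n$. This gives $(ii)$, and the modulus in $s$ uniformly in $t$. Joint continuity follows from continuity of $t\mapsto X_t$ in the state space.

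For the modulus in $t$ let $F=(f_i)_I$ with $I\in\mathcal D_n$, so that $|DF|^2\le2^n$. Under $\mathbf P^\mu$, the Lyons--Zheng decomposition \cite[Theorem 5.7.1]{FOT} writes each increment of $F(X)$ as half the sum of a forward and a backward martingale increment. Both brackets grow at rate at most $2^n$. Hence
$$\mathbf P^\mu\Big(\sup_{t_0\le t\le t_0+4^{-n}}|F(X_t)-F(X_{t_0})|>\sqrt{24n2^{-n}}\Big)\le4e^{-3n}.$$
Sum over $I\in\mathcal D_n$ and $t_0\in4^{-n}\mathbb Z\cap[0,T]$, and apply the Borel--Cantelli lemma. Together with the modulus in $s$, this gives a.s., for all large $n$,
$$|f_i(X_t(s))-f_i(X_{t'}(s'))|\le C\sqrt{n2^{-n}}\quad\text{if }t,t'\le T,\ |t-t'|\le4^{-n},\ |s-s'|\le2^{-n}.$$
By \eqref{emb}, $(i)$ holds $\mathbf P^\mu$-a.s. Let $q(z)$ be the $\mathbf P^z$-probability that $(i)$ fails. Since $q=0$ $\mu$-a.e., proper association gives $\mathbf E^z[q(X_{1/k})]=0$ for quasi-every $z$ and all $k$. The Markov property now proves $(i)$ for quasi-every $z$.
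\end{proof}

\section{Properties of the Free End}

From now on we are in case (F). For $j\ge1$ let $J_j=[1-2^{1-j},1-2^{-j}]\in\mathcal D_j$, and let $a_j(\gamma)$ be the oscillation of $s\mapsto\rho_o(\gamma_s)$ on $J_j$.

\begin{thm}\label{T3}
$(a)$ On every complete manifold, as $A\to\infty$,
$$\cp\Big\{\sum_ja_j^2>A\Big\}\to0,\qquad
\cp\Big\{\sup_{s<1}\frac{\rho_o(\gamma_s)^2}{\log(e/(1-s))}>A\Big\}\to0.$$
$(b)$ If \eqref{V} holds, then $\cp\{\sup_s\rho_o(\gamma_s)>R\}\to0$ as $R\to\infty$.
\end{thm}

\begin{thm}\label{T4}
Let $d\ge4$, and let $v:[1,\infty)\to(0,\infty)$ be nondecreasing with $\int_1^\infty r\dd r/v(r)<\infty$. There is a complete, stochastically complete $d$-dimensional manifold with a point $o$ such that $\ell(r)\le v(r)$ for all large $r$, and $(\E,\D(\E))$ is not quasi-regular on $W_o$. The diffusion on $W_o^\circ$ satisfies, for some $T<\infty$,
$$\mathbf P^\mu\Big(\sup_{t\le T}\,\sup_{s<1}\rho_o(X_t(s))=\infty\Big)>0.$$
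\end{thm}

\begin{Remark}
Thus the bound $\Vol B(o,r)\le\exp\exp(r^p)$ for large $r$ prevents explosion of the string if $p\le2$, and does not if $p>2$. Theorem \ref{T3} holds in all dimensions. We do not know whether \eqref{V} is optimal for $d=2,3$.
\end{Remark}

Theorem \ref{T4} is proved in Section 4. The proof of Theorem \ref{T3} uses a Lyapunov functional that exists on every manifold. Take $\varphi\in C_c^\infty(M)$ with $0\le\varphi\le\frac12$ and $0<\int\varphi\le1$, and set $h=\int_0^\infty e^{-t}p_t\varphi\dd t$. Then $h$ is smooth, $0<h\le\frac12$, $\int h\le1$ and $\frac12\Delta h\le h$. For $0\le\ee\le\frac12$ define
$$V_\ee=-\log(h+\ee)\ge0,\qquad V=V_0,\qquad\Phi(\gamma)=\int_0^1V(\gamma_s)\dd s.$$
For a locally Lipschitz function $g$ write $\Gamma_g=\int_0^1|\nabla g|^2(\gamma_s)\dd s$.

\begin{lem}\label{LPhi}
For each $\ee$ there is a random variable $Z_\ee\ge0$ with $\P_o(Z_\ee>z)\le e^{-z/2}$ such that
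\begin{equation}\label{action}
\Gamma_{V_\ee}\le4\big(V_\ee(\gamma_1)+1+Z_\ee\big)\qquad\text{on }\{\zeta>1\}.
\end{equation}
Moreover, $\cp\{\Phi>A\}\to0$ as $A\to\infty$.
\end{lem}

\begin{proof}
We have $\Delta V_\ee\ge|\nabla V_\ee|^2-2$. Let $Y$ be the local martingale part of $V_\ee(\gamma)$ under $\P_o$. It\^o's formula gives
$$V_\ee(\gamma_t)\ge Y_t+\tfrac12\langle Y\rangle_t-t,\qquad t<\zeta.$$
So \eqref{action} holds with $Z_\ee=\sup_{t<\zeta}(-Y_t-\frac14\langle Y\rangle_t)$. The tail bound is the maximal inequality for the local martingale $\exp(-\frac12Y-\frac18\langle Y\rangle)$.

Let $\ee>0$, $0<\lambda\le1$, $\Phi^\ee_t=\int_0^tV_\ee(\gamma_s)\dd s$, and $u(t,x)=\EE_x[e^{-2\lambda\Phi^\ee_t};\,t<\zeta]$. Then $0\le u\le1$ and
$$\partial_tu=\tfrac12\Delta u-2\lambda V_\ee u.$$
Near $o$ the potential $2\lambda V_\ee$ is bounded in $C^1$, uniformly in $\lambda$ and $\ee$. Interior Schauder estimates therefore give $|\partial_tu(1,o)|\le C$, with $C$ independent of $\lambda$ and $\ee$. The quotient $(u(1,o)-u(1+\tau,o))/\tau$ is the expectation of a nonnegative random variable. Fatou's lemma as $\tau\downarrow0$ yields
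$$2\lambda\,\EE_o\big[V_\ee(\gamma_1)e^{-2\lambda\Phi^\ee_1};\,\zeta>1\big]\le-\partial_tu(1,o)\le C.$$
By \eqref{action} and Lemma \ref{Lclos}, $\Phi_1^\ee\in\D(\E)$, and
$$\E(e^{-\lambda\Phi^\ee_1})=\frac{\lambda^2}2\int e^{-2\lambda\Phi^\ee_1}\,\Gamma_{V_\ee}\dd\mu\le C\lambda.$$
Letting $\ee\downarrow0$ gives $e^{-\lambda\Phi}\in\D(\E)$ with the same bound. Since $\Phi<\infty$ $\mu$-a.s., $\E_1(1-e^{-\Phi/A})\to0$ as $A\to\infty$. Finally, $2(1-e^{-\Phi/A})\ge1$ on $\{\Phi>A\}$.
\end{proof}

The next lemma says that a path cannot move fast if it afterwards spends time in a set of small volume.

\begin{lem}\label{Lloc}
Let $g:M\to[0,1]$ be locally Lipschitz, with $\|\Gamma_g\|_{L^2(\mu)}\le K$ and $\Vol\{g<1\}\le e^L$, where $L\ge0$. Let $N\ge1$. Outside a set of capacity at most $C_Ke^{-N}$, for all $j\ge1$,
$$g_{J_{j+1}}\le\tfrac12\quad\Longrightarrow\quad a_j^2\le C2^{-j}(L+N+j).$$
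The constants do not otherwise depend on $g$, $L$ or $N$.
\end{lem}

\begin{proof}
Let $I\in\mathcal D_n$ with $I\cup I^+\subset J_j$, so that $n>j$. Put $G=3-4g_{J_{j+1}}$. Then
$$|DG|^2\le16\cdot4^n\,\Gamma_g,\qquad 1_{\{G>0\}}\le4\,(1_{\{g<1\}})_{J_{j+1}}.$$
By Lemma \ref{Ltail}$(ii)$, averaged over $u\in J_{j+1}$, Lemma \ref{Lcap} applies with $f=\rho_o$. For each $n$ there are at most $2^n$ such pairs $(I,j)$. Sum over them and over $n$, and use \eqref{chain}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
$(a)$ For $k\ge1$ let $g_k=(2^{-k}V-1)_+\wedge1$ and $\ee_k=\exp(-2^{k+1})$. The set $\{g_k<1\}=\{h>\ee_k\}$ has volume at most $\exp(2^{k+1})$. On it $|\nabla V|\le2|\nabla V_{\ee_k}|$, and everywhere $V_{\ee_k}\le2^{k+1}$. By \eqref{action},
$$\Gamma_{g_k}\le4^{2-k}(2^{k+1}+1+Z_{\ee_k}),$$
so $\Gamma_{g_k}$ is bounded in $L^2(\mu)$ uniformly in $k$. Apply Lemma \ref{Lloc} to each $g_k$, with $N+k$ in place of $N$. The union of the exceptional sets has capacity at most $Ce^{-N}$.

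Given a path outside this union and an index $j$, take the least $k\ge1$ with $V_{J_{j+1}}\le2^{k-1}$. Then $(g_k)_{J_{j+1}}\le\frac12$ and $2^k\le2+4V_{J_{j+1}}$. Hence
$$a_j^2\le C2^{-j}(V_{J_{j+1}}+N+j),\qquad\text{and so}\qquad\sum_ja_j^2\le C(\Phi+N).$$
Lemma \ref{LPhi} gives the first limit. The second follows because, for $s\in J_j$, we have $\rho_o(\gamma_s)^2\le j\sum_{i\le j}a_i^2$ and $j\le1+\log_2\frac1{1-s}$.

$(b)$ We count crossings of annuli, as in probabilistic proofs of Grigor'yan's test (see \cite{HQ10}). Apply Lemma \ref{Lloc} to $(\rho_o-2^k)_+\wedge1$, again with $N+k$ in place of $N$. Outside a set of capacity at most $Ce^{-N}$, for all $j,k\ge1$,
\begin{equation}\label{speed}
\max_{s\in J_{j+1}}\rho_o(\gamma_s)\le2^k\quad\Longrightarrow\quad a_j^2\le C2^{-j}(2^{n_k}+j),
\end{equation}
where $n_k=\lceil\log_2(e^{\ell(2^{k+1})}+N+k)\rceil$. By $(a)$ it suffices to show that the paths satisfying \eqref{speed} and $\sum a_j^2\le A$ are uniformly bounded.

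Let $S_j=\max\{\rho_o(\gamma_s):s\le1-2^{-j}\}$, so that $0\le S_j-S_{j-1}\le a_j\le\sqrt A$. Let $j_k$ be the first $j$ with $S_j>2^k$, and suppose $j_k<\infty$. Then
$$\sum_{j_{k-1}<j\le j_k}a_j\ge2^{k-1}-\sqrt A.$$
By \eqref{speed}, the indices with $n_k<j\le j_k-2$ contribute at most a constant $C$ to this sum. The last two contribute at most $2\sqrt A$. So for $k\ge k_0(A)$ the indices $j\le n_k$ contribute at least $2^{k-2}$, and Cauchy--Schwarz gives
$$\sum_{j_{k-1}<j\le j_k}a_j^2\ge4^{k-2}/n_k.$$
Consequently $\sup_s\rho_o(\gamma_s)>2^{k_1}$ implies $\sum_{k=k_0}^{k_1}4^{k-2}/n_k\le A$.

Now $n_k\le C_N(\ell(2^{k+1})\vee k)$, and \eqref{V} means that $\sum_k4^k/\ell(2^{k+1})=\infty$. If $\ell(2^{k+1})\le k$ infinitely often, then $4^k/n_k$ is unbounded. Otherwise $n_k\le C_N\ell(2^{k+1})$ eventually. In both cases $\sum_k4^k/n_k=\infty$, so $k_1$ is bounded in terms of $A$ and $N$.
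\end{proof}

\section{An Exploding String}

We prove Theorem \ref{T4} by constructing a random curve $\sigma\mapsto\gamma^\sigma$ in path space that escapes to infinity and carries a flow of finite energy. This is the idea of the flow criterion for transience \cite{Lyo83}. We first work on a warped product. We then make it stochastically complete by changing the metric in a region that the curve avoids. Below, $\lesssim$ denotes an inequality up to a deterministic constant.

\medskip\noindent\emph{Step 1: the warped product.} For $x\ge0$ define $\kappa$ by
$$\frac1{\kappa(x)}=21\int_1^\infty\Big(\frac t{x+t}\Big)^{3/2}\frac{\mathrm dt}{v(t)},$$
and put $\kappa(x)=\kappa(0)$ for $x<0$. Then
\begin{equation}\label{kappa}
\int_0^\infty\frac{\mathrm dx}{\kappa(x)}<\infty,\qquad0\le\kappa'(x)\le\frac{3\kappa(x)}{2(1+x)}\ \ (x>0),\qquad x\kappa(x)\le\frac{v(x)}2\ \ (x\ge2).
\end{equation}
The first bound follows from Fubini's theorem, and the last from the range $x/2\le t\le x$. In particular $\kappa(x)/x\to\infty$ and $v(x)/x^2\to\infty$.

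Let $b$ be smooth and nondecreasing, with $b=0$ on $(-\infty,0]$ and $b(x)=\exp\int_0^x\kappa$ for $x\ge1$. Put
$$\beta=1+b,\qquad k=\beta'/\beta,\qquad\Lambda(x)=2\int_0^xb,\qquad\psi=e^{\Lambda/(d-1)}.$$
By \eqref{kappa}, $|k|+|k'|\lesssim(1+x_+)^3$, $\ e^x\lesssim b(x)$ for $x\ge1$, and $\beta^2\lesssim\psi$. Let $\T=\R/\mathbb Z$, and let $M_0=\R\times\T^{d-1}$ with metric $\mathrm dr^2+\psi(r)^2|\mathrm d\theta|^2$ and base point $o=(-1,0)$. It is flat on $\{r\le0\}$. Its Brownian motion solves
\begin{equation}\label{BM}
\mathrm dr=b(r)\dd s+\mathrm dw,\qquad\mathrm d\theta=\psi(r)^{-1}\dd\tilde w,
\end{equation}
where $w$ and $\tilde w$ are independent Brownian motions in $\R$ and $\R^{d-1}$.

Choose a continuous nondecreasing $L\ge1$ with $L(x)\to\infty$ as $x\to\infty$ and $\int_0^\infty L/\kappa<\infty$. Set
$$\ee(x)=\frac12\int_x^\infty\frac{e^{-|t|}}{\beta(t)\psi(2t)}\dd t\in(0,1].$$
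Take positive integers $n_i$, with $n_{i+1}\ge n_i+2$, so large that $\ee(x)\le2^{-n_i}$ implies $L(x)\ge2^i$. Let $\mathsf C\subset\T$ be the closed Lebesgue null set of numbers having a binary expansion with zeros at all places $n_i$. Let $\nu$ be the law on $\mathsf C$ under which the other digits are independent and fair. A dyadic arc of length $2^{-n}$ has $\nu$-mass at most $2^{-n+\#\{i:n_i\le n\}}$. Hence every arc of length $\ee(x)$ has mass at most $4\ee(x)L(x)$.

Let $\xi\in[0,1]^{d-1}$ have independent coordinates, the first with law $\nu$ and the others uniform. Let $U$ be an independent uniform variable on $[0,1]$. Then for every $x$,
\begin{equation}\label{dens}
\xi+\ee(x)Ue_1\ \text{ has density at most }4L(x)\text{ on }\T^{d-1}.
\end{equation}

\medskip\noindent\emph{Step 2: the radial flow.} Run $w,\tilde w$ on $[\frac12,1]$, starting from $0$. Let $\hat w$ be a Brownian bridge in $\R^d$ from $0$ to $0$ on $[0,\frac12]$. Take $w,\tilde w,\hat w,\xi,U$ independent, and solve pathwise
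$$r^\sigma_s=\sigma+\int_{1/2}^sb(r_u^\sigma)\dd u+w_s.$$
By comparison and continuous dependence, the solution exists on $[\frac12,1]$ exactly when $\sigma<\sigma_*$, for some $\sigma_*=\sigma_*(w)$. If $\sigma_*<\infty$, then $\max_sr^\sigma_s\to\infty$ as $\sigma\uparrow\sigma_*$.

We have $\sigma_*\ge-\max w>-\infty$. Since $\int_1^\infty\mathrm dx/b<\infty$, we have $\sigma_*\le-1$ whenever $\min_{[3/4,1]}w$ is large enough. So for some constant $K$ the event
$$\Omega_1=\big\{-K\le\sigma_*\le-1,\ \ |w_s-w_u|\le K|s-u|^{1/3}\text{ for all }s,u,\ \ \max|\hat w|<1\big\}$$
has positive probability. We work on $\Omega_1$, with
$$\sigma\in\Sigma:=(\sigma_*-1,\sigma_*)\subset\Sigma_0:=[-K-1,-1].$$

The function $y=r^\sigma-w$ is nondecreasing, satisfies $y'\ge b(y-K)$, and is finite up to time $1$. So $1-s\le\int_{y_s-K}^\infty\mathrm dx/b$. With $x_0=-2K-1$ we obtain
\begin{equation}\label{rad}
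r_s^\sigma\ge x_0,\qquad r_s^\sigma\le r_1^\sigma+K,\qquad1-s\lesssim e^{-r_s^\sigma}.
\end{equation}
We claim that
\begin{equation}\label{jac}
\partial_\sigma r^\sigma_u=\exp\int_{1/2}^ub'(r_s^\sigma)\dd s\lesssim\beta(r^\sigma_u).
\end{equation}
Since $b'=k+kb$, the exponent equals $\int_{1/2}^u k(r^\sigma_s)\dd s+\int_{1/2}^u k(y_s+w_s)\dd y_s$. The first integral is bounded, because $r^\sigma_s\le\log\frac C{1-s}$. If we replace $w_s$ by $w_u$ in the second, it becomes $\log\beta(r_u^\sigma)-\log\beta(\sigma+w_u)\le\log\beta(r^\sigma_u)$. By \eqref{rad}, $|w_s-w_u|\lesssim e^{-y_s/3}$, so the error is at most $C\int_{x_0}^\infty(1+|y|)^3e^{-y/3}\dd y$. This proves \eqref{jac}.

\medskip\noindent\emph{Step 3: the curve of paths.} Let $I_s^\sigma=\int_{1/2}^s\psi(r^\sigma_u)^{-1}\dd\tilde w_u$, a Wiener integral conditionally on $w$. By \eqref{jac},
\begin{equation}\label{dpsi}
\big|\partial_\sigma[\psi(r_u^\sigma)^{-1}]\big|\lesssim(\beta^2/\psi)(r^\sigma_u)\lesssim1.
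\end{equation}
By Doob's inequality and the stochastic Fubini theorem, $\sigma\mapsto I^\sigma$ has a version that is absolutely continuous on $\Sigma$ with values in $C([\frac12,1];\R^{d-1})$. Its derivative is integrable over $\Sigma$ and is obtained by differentiating the integrand. In particular, the family $(I^\sigma)_{\sigma\in\Sigma}$ is a.s.\ bounded and equicontinuous.

We define the angular part backwards from the free end:
$$\theta_s^\sigma=\xi+\ee(r_1^\sigma)Ue_1-(I_1^\sigma-I_s^\sigma),\qquad q^\sigma=(\sigma,\theta^\sigma_{1/2})\in\R^d.$$
Let $\gamma^\sigma$ be the projection to $M_0$ of the path equal to $o+2s(q^\sigma-o)+\hat w_s$ for $s\le\frac12$, and to $(r_s^\sigma,\theta_s^\sigma)$ for $s\ge\frac12$. Its first half stays in $\{r<0\}$. Writing $|\partial_\sigma\gamma^\sigma|$ for the $L^2(\mathrm ds)$-norm in the metric of $M_0$, we show that
\begin{equation}\label{energy}
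\EE\Big[1_{\Omega_1}\int_\Sigma L(r_1^\sigma)\,|\partial_\sigma\gamma^\sigma|^2\dd\sigma\Big]<\infty.
\end{equation}

By \eqref{rad} and \eqref{jac}, $\psi(r^\sigma_s)|\partial_\sigma[\ee(r_1^\sigma)]|\lesssim\psi(r^\sigma_1+K)/\psi(2r^\sigma_1)\lesssim1$. The first half of the path has bounded conditional mean square speed, by \eqref{dpsi}. As $\beta\ge1$, the It\^o isometry gives
\begin{equation}\label{cond}
\EE\big[|\partial_\sigma\gamma^\sigma|^2\,\big|\,w,\hat w\big]\lesssim\int_{1/2}^1\beta(r^\sigma_s)^2\dd s+\int_{1/2}^1\psi(r^\sigma_s)^2\int_s^1\frac{\beta^4}{\psi^2}(r_u^\sigma)\dd u\dd s.
\end{equation}

The radial diffusion is symmetric with respect to $e^\Lambda\mathrm dx$. Its Green function with respect to this measure is $2S(x\vee y)$, where $S(x)=\int_x^\infty e^{-\Lambda}$. Start it from Lebesgue measure on $\Sigma_0$, where $\Lambda=0$. By symmetry, its density at $x$ with respect to $e^\Lambda\mathrm dx$ is at all times at most the probability of ever reaching $(-\infty,-1]$ from $x$. This probability is at most $S(x)/S(-1)$. Put
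$$\G f(x)=2\int_{x_0}^\infty S(x\vee y)f(y)e^{\Lambda(y)}\dd y.$$
Insert \eqref{cond} into \eqref{energy}, keeping only the constraints $\sigma\in\Sigma_0$, $\sigma<\sigma_*$ and $r^\sigma\ge x_0$. Apply the Markov property and integrate the time gaps over $(0,\infty)$. The left side of \eqref{energy} is then at most a constant times
\begin{equation}\label{green}
\int_{x_0}^\infty L\,\G\Big(\beta^2S+\beta^4\psi^{-2}\,\G(\psi^2S)\Big)e^\Lambda\dd x.
\end{equation}

We have $\Lambda'=2b$, and $k/b\to0$ and $\kappa'/\kappa^2\to0$ at $+\infty$. So l'H\^opital's rule gives, on $[x_0,\infty)$,
$$S\lesssim\frac{e^{-\Lambda}}\beta,\qquad
\int_{x_0}^x\frac{\psi^2}\beta\lesssim\frac{\psi^2}{\beta^2},\qquad
\int_x^\infty\frac{\psi^2e^{-\Lambda}}{\beta^2}\lesssim\frac{\psi^2e^{-\Lambda}}{\beta^3},\qquad
1+\int_{x_0}^x\beta\lesssim\frac\beta\kappa.$$
The third bound uses $2/(d-1)<1$, and is the only place where $d\ge4$ is needed. The first three bounds give $\G(\psi^2S)\lesssim\psi^2e^{-\Lambda}\beta^{-3}$. So the argument of the outer $\G$ in \eqref{green} is $\lesssim\beta e^{-\Lambda}$. Finally,
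$$\G(\beta e^{-\Lambda})(x)\lesssim S(x)\Big(1+\int_{x_0}^x\beta\Big)\lesssim\frac{e^{-\Lambda(x)}}{\kappa(x)}.$$
Thus \eqref{green} is $\lesssim\int_{x_0}^\infty L/\kappa<\infty$, which proves \eqref{energy}.

\medskip\noindent\emph{Step 4: the stochastically complete metric.} By \eqref{rad} and the equicontinuity of $(I^\sigma)$, the function
$$x\mapsto\sup\{|\theta_s^\sigma-\xi|:\ \sigma\in\Sigma,\ \tfrac12\le s\le1,\ r_s^\sigma\ge x\}$$
is a.s.\ bounded on $\Omega_1$ and tends to $0$ as $x\to\infty$. By Egorov's theorem there are an event $\Omega_2\subset\Omega_1$ of positive probability, a constant $C_1$, and a deterministic continuous function $\alpha>0$ with $\alpha(+\infty)=0$, such that on $\Omega_2$
$$|q^\sigma|\le C_1,\qquad|\theta^\sigma_s-\xi|<\alpha(r_s^\sigma)\qquad(\sigma\in\Sigma,\ \tfrac12\le s\le1).$$
Let $\theta^1$ denote the first angular coordinate. On $\Omega_2$ all the paths $\gamma^\sigma$ lie in the open set
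$$\U=\{r<0\}\cup\{\mathrm{dist}(\theta^1,\mathsf C)<\alpha(r)\}.$$
Choose a smooth $\chi(r,\theta^1)\in[0,1]$ equal to $0$ where $\mathrm{dist}(\theta^1,\mathsf C)\le\alpha(r)$, and to $1$ where $\mathrm{dist}(\theta^1,\mathsf C)\ge2\alpha(r)$. Let $M$ be $\R\times\T^{d-1}$ with the metric
$$(1+b\chi)\big(\mathrm dr^2+\psi^2(\mathrm d\theta^1)^2\big)+\psi^2\sum_{i=2}^{d-1}(\mathrm d\theta^i)^2.$$
It agrees with $M_0$ on $\U$. It is complete because $\rho_o\ge|r+1|$. Its volume element is $(1+b\chi)e^\Lambda\dd r\dd\theta$, so $\Vol B(o,R)\lesssim(1+R)e^{2Rb(R)}$. By \eqref{kappa}, for large $R$,
$$\ell(R)\le R\kappa(R)+O(\log R)\le v(R).$$

On functions of $(r,\theta^1)$ we have $\Delta_M=(1+b\chi)^{-1}\Delta_{M_0}$. By time change, the lifetime of Brownian motion on $M$ has the law of
$$\int_0^{\zeta_0}(1+b\chi)(r_s,\theta^1_s)\dd s,$$
where $(r,\theta)$ solves \eqref{BM} with lifetime $\zeta_0$. This is infinite if $\zeta_0=\infty$. If $\zeta_0<\infty$, then $r_s\to+\infty$, and so $\int_0^{\zeta_0}b(r_s)\dd s=\infty$. Also $\theta^1_s$ converges, and given $w$ its limit is a nondegenerate Gaussian variable modulo $1$. The limit therefore a.s.\ avoids the closed null set $\mathsf C$. Hence $\chi(r_s,\theta_s^1)=1$ for $s$ near $\zeta_0$, and the integral is again infinite. So $M$ is stochastically complete.

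\medskip\noindent\emph{Step 5: conclusion.} Let $\mu$ be Wiener measure on $W_o$ for this manifold $M$. For Borel $H\ge0$ we claim that
\begin{equation}\label{dom}
\EE\Big[1_{\Omega_2}\int_\Sigma\frac{H(\gamma^\sigma)}{L(r_1^\sigma)}\dd\sigma\Big]\lesssim\int H\dd\mu.
\end{equation}
We may assume that $H$ vanishes unless the path stays in $\U$ and its first half stays in $\{r<0\}$. Of the other constraints we keep only $\sigma\in\Sigma_0$, $\sigma<\sigma_*$ and $|q^\sigma|\le C_1$.

Integrate first over $\hat w$. The unnormalised bridge measure of duration $\frac12$ on the flat cylinder, from $o$ to $\gamma^\sigma_{1/2}$, is a sum of projected Euclidean bridges with Gaussian weights. The weight of the bridge ending at $q^\sigma$ is bounded below, since $|q^\sigma|\le C_1$. So this measure dominates the law of the first half, up to a constant.

Next integrate over $\xi$ and $U$. By \eqref{dens}, given $(w,\tilde w)$, the projection of $\theta^\sigma_{1/2}$ has density at most $4L(r_1^\sigma)$. This cancels the denominator in \eqref{dom}. What remains for the second half is the solution of \eqref{BM} started from the volume measure on $\Sigma_0\times\T^{d-1}$. The Markov property bounds the result by Wiener measure of $M_0$ restricted to paths in $\U$, where it agrees with $\mu$. This proves \eqref{dom}.

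For $F\in\FC$, the oscillation of $\sigma\mapsto F(\gamma^\sigma)$ on $\Sigma$ is, on $\Omega_2$, at most $\int_\Sigma|DF|(\gamma^\sigma)\,|\partial_\sigma\gamma^\sigma|\dd\sigma$. By Cauchy--Schwarz, \eqref{energy} and \eqref{dom},
\begin{equation}\label{osc}
\EE\Big[1_{\Omega_2}\operatorname*{ess\,osc}_{\sigma\in\Sigma}F(\gamma^\sigma)\Big]\lesssim\E(F)^{1/2}.
\end{equation}
By \eqref{dom}, convergence $\mu$-a.e.\ implies convergence at $\gamma^\sigma$ for a.e.\ $\sigma$, a.s.\ on $\Omega_2$. Fatou's lemma therefore extends \eqref{osc} to all $F\in\D(\E)$.

Suppose that $F\in\D(\E)$ vanishes a.e.\ outside $\mathscr B_R=\{\gamma:\sup_{s<1}\rho_o(\gamma_s)\le R\}$. Since $\max_sr_s^\sigma\to\infty$, we have $F(\gamma^\sigma)=0$ for a.e.\ $\sigma$ near $\sigma_*$. As $\Sigma$ has length $1$,
$$\EE\Big[1_{\Omega_2}\int_\Sigma|F(\gamma^\sigma)|\dd\sigma\Big]\le C\,\E(F)^{1/2},$$
with $C$ independent of $R$. If a sequence of such functions converged to $1$ in $\D(\E)$, Fatou's lemma would show that $\Omega_2$ has probability zero. Hence $(\mathscr B_R)_{R\in\mathbb N}$ is not a nest.

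Every compact subset of $W_o$ lies in some $\mathscr B_R$, so the form is not quasi-regular on $W_o$. The sets $\mathscr B_R$ are closed in $W_o^\circ$, where the form is quasi-regular. Since they do not form a nest, their exit times stay bounded with positive $\mathbf P^\mu$-probability \cite[Section IV.5]{MR92}. This proves Theorem \ref{T4}.\hfill$\Box$

\end{document}
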